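\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{bbm}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\uno}{\mathbbm{1}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\cov}{\mathcal{C}}

\begin{document}
\title[Positive densities for 3D Navier--Stokes with noise]
  {A short proof of the existence of positive densities for the
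   3D Navier--Stokes equations with Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 35Q30, 60H30, 76M35}
\keywords{Stochastic Navier--Stokes equations, densities, positivity,
  heat kernel, Besov spaces.}

\begin{abstract}
  A theorem of Debussche and Romito states that the spectral projections
  of solutions of the three dimensional stochastic Navier--Stokes
  equations have densities which are almost everywhere positive and have
  Besov regularity. We give a short, self--contained proof of the whole
  statement. It\^o's formula for a solution of the backward heat equation
  gives the density and its regularity. It\^o's formula for the square of
  such a solution gives positivity, which in the original proof was quoted
  from results based on control theory.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the law, at a fixed time, of finitely many modes of an
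incompressible fluid with viscosity $\nu>0$, whose velocity $u$ and
pressure $p$ obey
\begin{equation}\label{e:nse}
  \begin{cases}
    \dot u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\dot\eta,\\
    \Div u=0,
  \end{cases}
\end{equation}
in a three dimensional region. The force $\dot\eta$ is Gaussian, white in
time and correlated in space. Global weak solutions are obtained as limits
of Galerkin approximations (see \cite{FlaGat95,Fla08}), but they are too
rough for the Malliavin calculus, which yields smooth densities in
dimension two \cite{MatPar06}.

Debussche and Romito \cite[Theorem 5.1]{DebRom14} proved that, if the
covariance of the noise is injective and of trace class, the projection of
$u(t)$ onto finitely many eigenvectors of the Stokes operator has
nevertheless a density. The density is almost everywhere positive and has
almost one derivative in $L^1$. This is the main result of their paper,
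and it contains their Theorem 4.2. Our purpose is to give an elementary
proof of it. We do not discuss their further results on Markov solutions
and on stationary solutions.

The theorem has two parts, with different histories. For existence and
regularity, the argument of \cite{DebRom14} develops an idea of Fournier
and Printems \cite{FouPri10}. It compares the solution with an auxiliary
process, tests high order differences against H\"older functions, and
concludes by Bessel potentials and duality of Besov spaces (see
\cite{Rom18} for a general account). The shortest proof known to us is due
to Romito \cite[Proposition 4.1 and Corollary 4.2]{Rom16}, and reaches
the endpoint space $B^1_{1,\infty}$. He derives a conditioned
Fokker--Planck equation for the densities of the Galerkin approximations,
estimates its mild form through the heat kernel, and passes to the limit
by a Besov embedding and weak compactness in $L^1$.

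Positivity is not part of Romito's statements, and in \cite{DebRom14} it
is quoted from the work of Shirikyan, which rests on the controllability
of the 3D Navier--Stokes equations (see \cite{Shi07a,Shi07b}). Two other
natural routes meet obstacles. Removing the drift of the observed modes,
and of these only, by Girsanov's theorem requires them to lie in the range
of the square root of the covariance (compare \cite{Rom16b}), and
injectivity does not guarantee this. The positivity criterion of Bogachev,
R\"ockner and Shaposhnikov \cite{BogRocSha09} asks for the integrability
of $\exp(\kappa|b|^2)$, where $b$ is the drift. Here $b$ is quadratic in
the velocity, so the energy estimate controls only $\exp(\kappa|b|)$. The
latter bound was noticed, but not used, in \cite[Remark 3.2]{Rom16}.

We show that this bound is all one needs to know about \eqref{e:nse}.
Section~\ref{s:reduction} records that the projection is a Brownian motion
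with an exponentially integrable drift. In Section~\ref{s:besov} we
evaluate the heat kernel along this process, and obtain a formula for the
density from which the $L^p$ and Besov bounds can be read off. The kernel
estimate there is the one of \cite{Rom16}, and Duhamel formulae of this
kind are standard for stochastic differential equations (a recent instance
is \cite{Ye26}). Since we apply it to the limit process itself, we need no
approximate densities, conditional laws, embedding theorems or compactness
of densities.

The main simplification is in Section~\ref{s:positive}, where
controllability is replaced by one scalar differential inequality. To our
knowledge this argument is new, although its ingredients are familiar.
Powers are differentiated along a semigroup in the proof of Wang's Harnack
inequality \cite{Wan97}, and trading a large parameter against a short
time recalls Yudovich's uniqueness proof \cite{Yud63}. The result is a
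parabolic analogue of Skorokhod's theorem that an exponentially integrable
logarithmic derivative implies quasi--invariance (see \cite{SchWei98}, and
\cite{BKRS15} for related results on Fokker--Planck equations). None of
the results mentioned in this introduction on densities is used below.

\section{Preliminaries}

The region $\mathcal O$ is either the torus $[0,2\pi]^3$ or a smooth
bounded domain of $\R^3$, with Dirichlet conditions in the second case.
We write $H$ and $V$ for the usual spaces of divergence free fields of
class $L^2$ and $H^1$, $\scal{\cdot,\cdot}$ for the inner product of $H$,
$A$ for the Stokes operator, and $(e_k)_{k\geq1}$ for an orthonormal basis
of eigenvectors of $A$. These eigenvectors are smooth on
$\overline{\mathcal O}$. The orthogonal projection onto a subspace
$F\subset H$ is $\pi_F$, and $\pi_N$ is the one onto the span of
$e_1,\dots,e_N$. The Leray projection $B(v,w)$ of $(v\cdot\nabla)w$
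satisfies (see \cite{Tem95})
\begin{equation}\label{e:B}
  \scal{B(v,v),v}=0,\qquad
  |\scal{B(v,w),v}|\leq\|\nabla w\|_{L^\infty}\|v\|_H^2.
\end{equation}

The noise is $\dot\eta=\cov^{1/2}\dot W$, where $W$ is a cylindrical
Wiener process on $H$ and $\cov$ is symmetric and non--negative, with
$\sigma^2=\Tr(\cov)<\infty$. For $x\in H$, the Galerkin approximations of
\eqref{e:nse} are the solutions of
\begin{equation}\label{e:galerkin}
  du^N+\bigl(\nu Au^N+\pi_NB(u^N,u^N)\bigr)\,ds=\pi_N\cov^{1/2}\,dW,
  \qquad u^N(0)=\pi_Nx.
\end{equation}
We call \emph{Galerkin limit} starting at $x$ any process $u$ whose law on
$C([0,\infty);D(A)')$ is a weak limit point of the laws of the $u^N$.
These are the solutions considered in \cite{DebRom14}. By the classical
existence theory \cite{FlaGat95,Fla08} they solve the martingale problem
for \eqref{e:nse}. That is, $u(0)=x$, the paths of $u$ lie in
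$L^\infty_{loc}([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$, and for each
$\phi\in D(A)$
\begin{equation}\label{e:mart}
  M^\phi_s=\scal{u(s)-x,\phi}
    +\int_0^s\bigl(\nu\scal{u,A\phi}-\scal{B(u,\phi),u}\bigr)\,dr
\end{equation}
is a continuous martingale, in the filtration of $u$, with quadratic
variation $s\scal{\cov\phi,\phi}$.

Let $\leb_d$ be the Lebesgue measure on $\R^d$ and
$\Delta_h^2f(y)=f(y+2h)-2f(y+h)+f(y)$. As in \cite{DebRom14}, Besov spaces
are described by differences \cite[Theorem 2.5.12]{Tri83}. For
$0<\alpha<2$, a function $f\in L^1(\R^d)$ is in $B^\alpha_{1,\infty}$,
respectively in $B^\alpha_{1,1}$, when
\[
  \sup_{0<|h|\leq1}\frac{\|\Delta_h^2f\|_{L^1}}{|h|^\alpha}<\infty,
  \qquad\text{respectively}\qquad
  \int_{\{|h|\leq1\}}\frac{\|\Delta_h^2f\|_{L^1}}{|h|^{d+\alpha}}\,dh<\infty.
\]
For $0<\alpha<1$ the space $B^\alpha_{1,1}$ is the Sobolev space
$W^{\alpha,1}$. These spaces are invariant under linear changes of
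coordinates, so they make sense on any $d$--dimensional vector space.

\section{Existence of positive densities: the heat kernel approach}

The hypothesis on the noise is that of \cite[Assumption 4.1]{DebRom14}.

\begin{assumption}\label{a:noise}
  The operator $\cov$ has finite trace and is injective.
\end{assumption}

The following is \cite[Theorem 5.1]{DebRom14}, together with the endpoint
$\alpha=1$ found in \cite{Rom16}. When $d=1$ we read $\frac d{d-1}$ as
$\infty$.

\begin{theorem}\label{t:main}
  Suppose that Assumption~\ref{a:noise} holds. Let $u$ be a Galerkin limit
  starting at $x\in H$, let $F$ be the span of $d\geq1$ of the
  eigenvectors $e_k$, and let $t>0$. Then $\pi_Fu(t)$ has a density $f$
  with respect to the Lebesgue measure on $F$, and
  \begin{enumerate}
    \item[(i)] $f\in L^p$ for $1\leq p<\frac d{d-1}$,
    \item[(ii)] $f\in B^\alpha_{1,\infty}$ for $0<\alpha\leq1$, and
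      $f\in W^{\alpha,1}$ for $0<\alpha<1$,
    \item[(iii)] $f>0$ almost everywhere.
  \end{enumerate}
\end{theorem}

The time $t$ is fixed from now on. The proof deals with processes in
$\R^d$ of the form
\begin{equation}\label{e:X}
  X_s=X_0+\int_0^sb_r\,dr+\beta_s,\qquad 0\leq s\leq t,
\end{equation}
where, in some filtration, $X$ is adapted, $\beta$ is a standard Brownian
motion, and $b$ is progressively measurable with
\begin{equation}\label{e:exp}
  \sup_{s\leq t}\E\bigl[\e^{\kappa|b_s|}\bigr]<\infty
  \qquad\text{for some }\kappa>0.
\end{equation}

\subsection{Reduction to a Brownian motion with drift}\label{s:reduction}

\begin{lemma}\label{l:reduction}
  In the setting of Theorem~\ref{t:main} there are linear coordinates on
  $F$ in which $\pi_Fu$ satisfies \eqref{e:X} and \eqref{e:exp}.
\end{lemma}

\begin{proof}
  The form $\scal{\cov\cdot,\cdot}$ is positive definite on $F$, so $F$
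  has a basis with $\scal{\cov\phi_i,\phi_j}=\delta_{ij}$. Take
  $X^i_s=\scal{u(s),\phi_i}$ as coordinates of $\pi_Fu(s)$. By
  polarisation and L\'evy's characterisation,
  $\beta=(M^{\phi_1},\dots,M^{\phi_d})$ is a standard Brownian motion.
  Thus \eqref{e:mart} has the form \eqref{e:X}, and \eqref{e:B} gives
  $|b_s|\leq c(1+\|u(s)\|_H^2)$.

  It remains to recall the usual exponential energy estimate. Put
  $\gamma_s=(1+2\sigma^2s)^{-1}$ and
  $Z_s=\exp(\gamma_s\|u^N(s)\|_H^2-\sigma^2s)$. By It\^o's formula,
  \eqref{e:galerkin} and \eqref{e:B}, the drift of $Z$ is $Z$ times
  \[
    \bigl(\dot\gamma\|u^N\|_H^2+2\gamma^2\scal{\cov u^N,u^N}\bigr)
    +\bigl(\gamma\Tr(\pi_N\cov)-\sigma^2\bigr)
    -2\nu\gamma\scal{Au^N,u^N}.
  \]
  This is non--positive, since $\dot\gamma=-2\sigma^2\gamma^2$,
  $\|\cov\|\leq\sigma^2$ and $\gamma\leq1$. Hence $Z$ is a positive local
  supermartingale, and $\E[Z_s]\leq\exp(\|x\|_H^2)$. The norm of $H$ is
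  lower semicontinuous on $D(A)'$, so the bound passes to the limit in
  law:
  \begin{equation}\label{e:energy}
    \E\bigl[\exp(\gamma_t\|u(s)\|_H^2)\bigr]
      \leq\exp(\|x\|_H^2+\sigma^2t),\qquad s\leq t.
  \end{equation}
  This gives \eqref{e:exp} with $\kappa=\gamma_t/c$.
\end{proof}

\subsection{The density and its regularity}\label{s:besov}

Let $g_r(y)=(2\pi r)^{-d/2}\e^{-|y|^2/2r}$ be the heat kernel. For $s<t$
define
\[
  f_s(y)=\E[g_{t-s}(y-X_s)].
\]
This is the density of $X_s+\sqrt{t-s}\,\xi$, where $\xi$ is a standard
Gaussian vector independent of $X$.

\begin{lemma}\label{l:density}
  Let $X$ be as in \eqref{e:X}, with $L=\sup_{s\leq t}\E|b_s|<\infty$.
  Then $X_t$ has a density $f$ satisfying \textup{(i)} and \textup{(ii)},
  and $f_s\to f$ in $L^1$ as $s\uparrow t$.
\end{lemma}

\begin{proof}
  The function $(s,z)\mapsto g_{t-s}(y-z)$ solves the backward heat
  equation, and its gradient is bounded for $s$ away from $t$. So It\^o's
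  formula gives
  \begin{equation}\label{e:duhamel}
    f_s(y)=\E[g_t(y-X_0)]
      -\int_0^s\E\bigl[b_r\cdot\nabla g_{t-r}(y-X_r)\bigr]\,dr,
      \qquad s<t.
  \end{equation}
  By Minkowski's inequality and scaling, the $L^p(dy)$ norm of the
  integrand is at most
  \[
    L\|\nabla g_{t-r}\|_{L^p}=c_pL\,(t-r)^{-\frac12-\frac d2(1-\frac1p)},
  \]
  which is integrable on $(0,t)$ when $1\leq p<\frac d{d-1}$. Therefore,
  as $s\uparrow t$, $f_s$ converges in all these $L^p$ to a function $f$,
  given by \eqref{e:duhamel} with $s=t$. Since
  $X_s+\sqrt{t-s}\,\xi\to X_t$ almost surely, $f$ is the density of $X_t$.

  Next, $\|\Delta_h^2\psi\|_{L^1}$ is bounded by each of $4\|\psi\|_{L^1}$,
  $2|h|\|\nabla\psi\|_{L^1}$ and $|h|^2\|\nabla^2\psi\|_{L^1}$. We use the
  second bound for $\psi=g_t$ and the other two for $\psi=\nabla g_r$.
  Then \eqref{e:duhamel} with $s=t$ yields
  \[
    \|\Delta_h^2f\|_{L^1}
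      \leq\frac{c|h|}{\sqrt t}
        +cL\int_0^\infty\min\bigl(r^{-1/2},|h|^2r^{-3/2}\bigr)\,dr
      =c\bigl(t^{-1/2}+4L\bigr)|h|,
  \]
  and (ii) follows from the definitions.
\end{proof}

\subsection{Positivity of the density}\label{s:positive}

The idea is to let the set where $f$ vanishes diffuse for a short time
$\epsilon$. The moment bound \eqref{e:exp} forces $X_{t-\epsilon}$ to give
the result an exponentially small weight. The heat kernel shows that this
is impossible if $X_t$ charges a small ball which meets that set in
positive measure.

\begin{lemma}\label{l:positive}
  If $X$ satisfies \eqref{e:X} and \eqref{e:exp}, the density $f$ of $X_t$
  is positive almost everywhere.
\end{lemma}

\begin{proof}
  Set $\delta=\kappa/3$, so that
  $K=\sup_{s\leq t}\E[|b_s|^2\e^{2\delta|b_s|}]$ is finite. Let
  $\Gamma=\{f=0\}$ and, for $s<t$,
  \[
    Y_s=(g_{t-s}*\uno_\Gamma)(X_s)\in[0,1],\qquad m(s)=\E[Y_s^2].
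  \]
  By Lemma~\ref{l:density},
  $m(s)\leq\E[Y_s]=\int_\Gamma f_s\to\int_\Gamma f=0$ as $s\uparrow t$.

  \emph{Step 1: an upper bound for $m$.}
  It\^o's formula gives $dY=b\cdot G\,ds+G\cdot d\beta$, where
  $G_s=(\nabla g_{t-s}*\uno_\Gamma)(X_s)$ is bounded for $s$ away from
  $t$. Thus $m$ is locally absolutely continuous on $[0,t)$. For every
  $R>0$, completing the square and then separating $|b|\leq R$ from
  $|b|>R$, we get
  \[
    m'=\E\bigl[|G|^2+2Y\,b\cdot G\bigr]
      \geq-\E\bigl[|b|^2Y^2\bigr]
      \geq-R^2m-K\e^{-2\delta R}.
  \]
  Let $0<\epsilon<t$. Multiply by $\e^{R^2(s-t+\epsilon)}$, integrate over
  $[t-\epsilon,t)$, and use that $m(s)\to0$ as $s\uparrow t$. With the
  choice $R=\delta/\epsilon$,
  \begin{equation}\label{e:upper}
    m(t-\epsilon)\leq K\epsilon\,\e^{R^2\epsilon-2\delta R}
      =K\epsilon\,\e^{-\delta^2/\epsilon}.
  \end{equation}

  \emph{Step 2: a lower bound for $m$.}
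  Let $D$ be an open ball of diameter $\delta$. For $y,z\in D$ we have
  $g_\epsilon(z-y)\geq(2\pi\epsilon)^{-d/2}\e^{-\delta^2/2\epsilon}$, and
  hence
  \begin{equation}\label{e:lower}
    m(t-\epsilon)\geq(2\pi\epsilon)^{-d}\,\e^{-\delta^2/\epsilon}\,
      \leb_d(\Gamma\cap D)^2\,\Prob[X_{t-\epsilon}\in D].
  \end{equation}

  \emph{Step 3: conclusion.}
  The exponentials in \eqref{e:upper} and \eqref{e:lower} cancel, leaving
  \[
    \leb_d(\Gamma\cap D)^2\,\Prob[X_{t-\epsilon}\in D]
      \leq K\epsilon\,(2\pi\epsilon)^d.
  \]
  Let $\epsilon\downarrow0$. As $X$ is continuous and $D$ is open, Fatou's
  lemma gives $\leb_d(\Gamma\cap D)^2\int_Df=0$. So on each open ball of
  diameter $\delta$, either $f>0$ almost everywhere or $f=0$ almost
  everywhere. Two overlapping balls are of the same kind, and $\R^d$ is
  connected, so all the balls are of the same kind. It is the first kind,
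  because $\int f=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

In the coordinates of Lemma~\ref{l:reduction}, the process $\pi_Fu$
satisfies \eqref{e:X} and \eqref{e:exp}. Lemma~\ref{l:density} gives the
density, with (i) and (ii), and Lemma~\ref{l:positive} gives (iii). None
of these properties depends on the choice of linear coordinates.\qed

\begin{remark}
  Injectivity of $\cov$ was used only through $F\cap\ker(\cov)=\{0\}$, and
  the Galerkin approximations only to obtain \eqref{e:energy}. About the
  eigenvectors spanning $F$ we used only that they are elements of $D(A)$
  with bounded gradient. The theorem, positivity included, therefore holds
  for every finite dimensional space $F$ of such fields with
  $F\cap\ker(\cov)=\{0\}$, and for every solution of the martingale
  problem which satisfies \eqref{e:energy}.
\end{remark}

\begin{remark}
  The power of $|b_s|$ in \eqref{e:exp} cannot be lowered in
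  Lemma~\ref{l:positive}. For $a>0$ let $\rho$ be the probability density
  on $(0,\infty)$ proportional to $\exp(-y^{-a}-y)$, and let $X$ be the
  stationary diffusion with drift $b_s=\frac12(\log\rho)'(X_s)$. It never
  leaves $(0,\infty)$, because its scale density $1/\rho$ is not
  integrable at either end. So the density of $X_t$ vanishes on a
  half--line, although $\E[\exp(|b_s|^\theta)]<\infty$ for every
  $0<\theta<\frac a{a+1}$. In this sense the quadratic non--linearity of
  \eqref{e:nse} is the borderline case for the argument.
\end{remark}

\end{document}
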